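\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title[The existence threshold for the pseudo-relativistic NLS]
{The existence threshold for critical and supercritical pseudo-relativistic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\big(\sqrt{-c^2\Delta+m^2c^4}-mc^2\big)u+\mu u=|u|^{p-1}u\quad\text{in }\R^n\ (n\ge2)
\]
for $\frac{n+1}{n-1}\le p<\frac{n+2}{n-2}$. Choi, Hong and Seok found a bounded solution when $mc^2/\mu$ is large and excluded one when $mc^2/\mu\le1$. We prove that there is a sharp threshold $\kappa_*$: a positive solution exists if $mc^2/\mu>\kappa_*$, and none exists if $mc^2/\mu<\kappa_*$. We characterize $\kappa_*$ by an extremal problem, show that it equals $1$ at the critical exponent, and find the exact order of $\kappa_*-1$ near that exponent. The borderline case is decided for $n\le11$. For $n=2,3$ and slightly supercritical $p$, we also construct complex-valued solutions below the threshold, in a range of optimal order.
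\end{abstract}
\maketitle

\section{Introduction}

Standing waves $e^{i\mu t}u(x)$ of the pseudo-relativistic nonlinear Schr\"odinger equation are governed by
\begin{equation}\label{phys}
\big(\sqrt{-c^2\Delta+m^2c^4}-mc^2\big)u+\mu u=|u|^{p-1}u\quad\text{in }\R^n,
\end{equation}
where $m,c,\mu>0$. In this paper a \emph{solution} is a possibly complex-valued solution in $H^{1/2}\cap L^\infty$; it then lies in $H^1$. Writing the unknown as $(mc^2)^{1/(p-1)}u(mcx)$ turns \eqref{phys} into
\begin{equation}\label{main}
Tu-\omega u=|u|^{p-1}u,\qquad T:=\sqrt{1-\Delta},\quad \omega:=1-\frac{\mu}{mc^2}<1 .
\end{equation}
For $1<p<\frac{n+1}{n-1}$, minimization gives a solution for all values of the parameters \cite{CS}. For $p\ge\frac{n+2}{n-2}$ the only solution is zero \cite{CHS}. We therefore assume throughout that
\[
n\ge2,\qquad \frac{n+1}{n-1}\le p<\frac{n+2}{n-2}\quad(p<\infty\text{ if }n=2),
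\]
and we put
\[
\ep:=(n-1)p-(n+1)\ge0,\qquad \theta:=\frac{n(p-1)}{p+1}=1+\frac{\ep}{p+1}\in[1,2).
\]

In this range, Choi, Hong and Seok \cite{CHS} proved that there is no nontrivial solution if $mc^2\le\mu$, and that there is one if $mc^2\ge\kappa_0\mu$. Their constant $\kappa_0$ comes from a perturbation of the non-relativistic ground state and is not specified. Secchi \cite{Se} extended the perturbative construction to more general operators, and Bueno, Pereira and Souza Medeiros \cite{BPM} studied the Pohozaev identity for $(-\Delta+m^2)^s$. Related problems with critical growth are treated in \cite{A,CCH,CHS2}. We know of no earlier result on the existence of supercritical solutions in the gap $1<mc^2/\mu<\kappa_0$. Our aim is to close this gap for positive solutions.

We begin by observing that, for supercritical $p$, non-existence continues past $mc^2=\mu$.

\begin{thm}[Non-existence]\label{thmN}
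If $\omega\le 2\sqrt{\theta-1}/\theta$, then \eqref{main} has no nontrivial solution.
\end{thm}

We call a function \emph{decreasing} if it is radial and nonincreasing in $r=|x|$. We call it \emph{H\"older} if it is bounded and uniformly H\"older continuous with some exponent. Let $\mathcal C$ be the set of positive decreasing $\phi\in H^1\cap L^\infty$ for which $T\phi/\phi$ is H\"older and decreasing, and define
\begin{equation}\label{star}
\omega_*:=\inf\Big\{\omega\ge0:\ \frac{T\phi-\omega\phi}{\phi^p}\text{ is decreasing for some }\phi\in\mathcal C\Big\}.
\end{equation}
Our main theorem says that this number separates existence from non-existence.

\begin{thm}[Sharp threshold]\label{thmE}
We have $\omega_*<1$. With $\kappa_*:=(1-\omega_*)^{-1}$, the following hold.
\begin{enumerate}
\item Equation \eqref{phys} has a positive radial solution if $mc^2>\kappa_*\mu$. It has no positive solution if $mc^2<\kappa_*\mu$.
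\item If $p=\frac{n+1}{n-1}$, then $\kappa_*=1$, and a nontrivial solution exists if and only if $mc^2>\mu$.
\item If $p>\frac{n+1}{n-1}$ and $n\le11$, then a positive solution exists if and only if $mc^2\ge\kappa_*\mu$. The same is true in any dimension if $p>\frac{n+1}{n-1}$ and
\begin{equation}\label{JL}
p\,\frac{\Gamma(\frac{n-\beta}2)\Gamma(\frac{1+\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac{n-1-\beta}2)}>\frac{\Gamma(\frac{n+1}4)^2}{\Gamma(\frac{n-1}4)^2},\qquad \beta:=\frac1{p-1}.
\end{equation}
\end{enumerate}
\end{thm}

Every trial function in \eqref{star} now gives an existence theorem. Explicit choices lead to the upper bounds in the next result.

\begin{thm}[Size of the threshold]\label{thmS}
For $n\ge4$,
\begin{equation}\label{explicit}
\frac{2\sqrt{\theta-1}}{\theta}\le\omega_*\le\frac2{p-1}\sqrt{\frac{\ep(\ep+4)}{(n-1)(n-3)}}.
\end{equation}
As $\ep\downarrow0$ we have, with implicit constants depending only on $n$,
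\[
\kappa_*-1\asymp\omega_*\asymp
\begin{cases}
1/\log(1/\ep)&\text{if }n=2,\\
\sqrt{\ep\log(1/\ep)}&\text{if }n=3,\\
\sqrt\ep&\text{if }n\ge4.
\end{cases}
\]
\end{thm}

One might expect $\kappa_*$ to be the threshold for all nontrivial solutions. This is false in general.

\begin{thm}[Existence without a sign condition]\label{thmV}
There is a constant $C_n$ such that \eqref{main} has a nontrivial solution whenever $C_n\sqrt\ep<\omega<1$.
\end{thm}

Thus Theorem \ref{thmN} has the optimal order as $\ep\downarrow0$ in every dimension. For $n=2,3$ and small $\ep>0$, there is an interval of parameters on which nontrivial solutions exist and positive ones do not.

The heart of Theorem \ref{thmE} is that a positive solution for one value of $\omega$ forces a positive solution for every larger value. In the supercritical case there is no minimization problem to provide it, and since $T$ is nonlocal there is no shooting method either. We consider all positive radial solutions along a path of equations and select one for which $u(0)$ is least. A degree argument shows that this solution has radial Morse index one. We then prove that the Green function of its linearization changes sign only once. This allows us to lower $u(0)$ further, unless the solution lies at the end of the path.

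Several ideas are borrowed. Lemma \ref{origin} is the massive version of a theorem of Frank, Lenzmann and Silvestre \cite{FLS}, and we use their proof, which rests on a Hamiltonian of the type in \cite{CaS}. Counting nodal domains of the extension comes from \cite{FL,FLS}. The use of the sign of an integral as the open condition in a continuation argument is due to Fall and Weth \cite{FW}. These works concern second eigenfunctions of fractional Schr\"odinger operators; we apply the ideas to Green functions and continue in the coupling constant. The preprint \cite{Lv} treats oscillation for the massive operator in connection with subcritical ground states; we do not use its results. The degree argument is modelled on Rabinowitz's global bifurcation theory \cite{R}, with the position of an eigenvalue in place of the number of zeros. The proof of Theorem \ref{thmV} combines a truncation with the method of Brezis and Nirenberg \cite{BN}.

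Section \ref{sec2} develops the monotonicity and oscillation theory for $T$. Section \ref{sec3} contains the existence results, including the upper bounds in Theorem \ref{thmS}. Theorem \ref{thmN} and the lower bounds are proved in Section \ref{sec4}. Section \ref{sec5} describes the solution with the least maximum and lists what remains open.

\section{Monotonicity and oscillation for the pseudo-relativistic operator}\label{sec2}

\subsection{Kernels}
We use the unitary Fourier transform and write $\ip{x}=(1+|x|^2)^{1/2}$. The following facts are standard; see \cite[\S7.11]{LL} and \cite[Ch.~V]{St}. The operator $e^{-tT}$ is a positive mixture of the heat operators $e^{s\Delta}$, and its kernel is
\[
P_t(x)=c_n\,t\,\rho^{-\frac{n+1}2}K_{\frac{n+1}2}(\rho),\qquad\rho=\sqrt{|x|^2+t^2},
\]
where $K_\alpha$ is the modified Bessel function. We have $\int P_t=e^{-t}$, and $1\ge P_t(x)/P_t(0)\to1$ as $t\to\infty$. The \emph{extension} $\Phi(\cdot,t)=P_t*f$ of $f$ satisfies $\Delta\Phi=\Phi$ in $\R^{n+1}_+$ and $-\Phi_t(\cdot,0)=Tf$. It minimizes $\iint(|\nabla\Phi|^2+\Phi^2)$ among functions with trace $f$, and the minimum is $\ip{f,Tf}$.

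For $\omega<1$, the kernel $G_\omega=\int_0^\infty e^{\omega t}P_t\,dt$ of $(T-\omega)^{-1}$ is positive and strictly decreasing, with integral $(1-\omega)^{-1}$. It is comparable to $|x|^{1-n}$ near $0$ and decays faster than any power. The operator $T^{-1}$ maps $L^\infty$ to $C^\alpha$ and $C^\alpha$ to $C^{1,\alpha}$ for $0<\alpha<1$. Splitting $G_0$ near the origin gives, for every $\gamma>0$,
\begin{equation}\label{interp}
\|G_0*f\|_\infty\le\gamma\|f\|_\infty+C_\gamma\|f\|_2 .
\end{equation}
If $V\in L^\infty$, $f\in H^1$ and $(T-V)f\in L^\infty$, then $f$ is bounded by repeated use of Young's inequality. Hence $f$ is H\"older and tends to zero at infinity, and by \eqref{interp},
\begin{equation}\label{reg}
\|f\|_\infty\le C(\|V\|_\infty)\big(\|f\|_2+\|(T-V)f\|_\infty\big).
\end{equation}

Let $a\le\omega<1$ be a bounded function and put $\K=(T-a)^{-1}$. For large $N$ we have $\K=\sum_{j\ge0}[(T+N)^{-1}(a+N)]^j(T+N)^{-1}$. So $\K$ improves positivity, and $|\K f|\le G_\omega*|f|$. If $V$ is real and bounded, the choice $a=\min\{V,\omega\}$ shows that
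\begin{equation}\label{decay}
Tf=Vf+h\quad\Longrightarrow\quad |f|\le G_\omega*\big((V-\omega)_+|f|+|h|\big).
\end{equation}
In particular, solutions of \eqref{main} decay faster than any power.

Let $E$ be the Banach space of real continuous radial functions with norm $\sup\ip{x}^{n+1}|f(x)|$. Then $\K$ is bounded from $E$ to $E\cap H^1\cap C^\alpha$. By the Arzel\`a--Ascoli theorem, it sends sets of radial functions with a common bound $o(\ip{x}^{-n-1})$ to relatively compact subsets of $E$.

\subsection{Positive solutions}
We call a pair $(a,b)$ of decreasing H\"older functions \emph{admissible} if $a(0)<1$ and $0\le b\le1$. We shall work with the equation
\begin{equation}\label{ab}
Tu=au+bu^p+h,
\end{equation}
where $(a,b)$ is admissible and $h\in E$ is nonnegative and decreasing. When $h=0$, its solutions decay faster than any power, by \eqref{decay}.

\begin{lem}[Monotonicity and a universal bound]\label{mono}
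Let $u$ be a positive radial solution of \eqref{ab}. Then $u$ is strictly decreasing, and
\begin{equation}\label{univ}
V(r):=a(r)+p\,b(r)u(r)^{p-1}\le1+\frac{C_n}{r}.
\end{equation}
Moreover, every positive solution of \eqref{main} is radial about some point.
\end{lem}

\begin{proof}
We use moving planes in integral form \cite{CLO}. Fix $N$ with $a+N\ge1$, and put $G=G_{-N}$ and $f=(T+N)u$. Let $\Sigma_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$, and set $z_\lambda(x)=u(x^\lambda)-u(x)$. We take $\lambda>0$ in the radial case and $\lambda\in\R$ in the case of \eqref{main}. Convexity of $s^p$ and monotonicity of the coefficients give $f(y^\lambda)-f(y)\ge(V+N)z_\lambda(y)$ on $\Sigma_\lambda$. Therefore
\begin{equation}\label{mp}
z_\lambda(x)\ge\int_{\Sigma_\lambda}\big(G(x-y)-G(x^\lambda-y)\big)(V(y)+N)z_\lambda(y)\,dy,\qquad x\in\Sigma_\lambda,
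\end{equation}
and the kernel here is positive. So $\zeta=(z_\lambda)_-1_{\Sigma_\lambda}$ satisfies $\zeta\le G*((a(0)+N+pu^{p-1})\zeta)$. For a fixed $s>\max\{n,\frac2{p-1}\}$, the inequalities of Young and H\"older yield
\[
\frac{1-a(0)}{1+N}\|\zeta\|_2\le C\|u^{p-1}\|_{L^s(\{\zeta>0\})}\|\zeta\|_2 .
\]
Hence $z_\lambda\ge0$ on $\Sigma_\lambda$ for large $\lambda$. Whenever $z_\lambda\ge0$, \eqref{mp} shows that $z_\lambda\equiv0$ or $z_\lambda>0$ on $\Sigma_\lambda$. In the second case the $L^s$ norm above is small for nearby $\lambda$, by dominated convergence, so $\zeta=0$ for those $\lambda$ too. The plane can thus be moved until it is a plane of symmetry. For \eqref{main}, doing this in all directions proves radial symmetry. In the radial case no plane with $\lambda>0$ is a plane of symmetry, since $u$ is not periodic. So $z_\lambda>0$ for all $\lambda>0$, and $u$ is strictly decreasing.

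To prove \eqref{univ}, take $\lambda=r/3$ and let $D\subset\Sigma_\lambda\cap B_r$ be the ball with center $\frac{2r}3e_1$ and radius $\frac r3$. Let $\varphi\ge0$ be its first Dirichlet eigenfunction, with eigenvalue $C_n^2r^{-2}$. The kernel in \eqref{mp} is obtained from $G$ by replacing each heat kernel by the Dirichlet heat kernel of $\Sigma_\lambda$, which dominates that of $D$. Integrating \eqref{mp} against $\varphi$ therefore gives
\[
\int_D z_\lambda\varphi\ge\frac{V(r)+N}{\sqrt{1+C_n^2r^{-2}}+N}\int_Dz_\lambda\varphi .\qedhere
\]
\end{proof}

\begin{lem}[Compactness]\label{cpt}
Fix $\omega<1$ and $M>0$. The positive radial solutions of all equations \eqref{ab} with
\[
-M\le a\le\omega,\qquad h\le M\ip{x}^{-n-2},\qquad u(0)\le M
\]
form a set that is bounded in $C^\alpha$ and relatively compact in $E$. Moreover, if $h=0$, every positive radial solution satisfies $u(0)^{p-1}\ge1-a(0)$.
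\end{lem}

\begin{proof}
The H\"older bound holds because $Tu$ is uniformly bounded. By \eqref{univ},
\[
a+bu^{p-1}\le\tfrac1p\big(1+\tfrac{C_n}r\big)+\big(1-\tfrac1p\big)\omega .
\]
This is at most a fixed $\omega'<1$ outside a fixed ball, so \eqref{decay} gives $u\le C\ip{x}^{-n-2}$. Compactness follows. The last assertion follows from $u\le G_{a(0)}*u^p$.
\end{proof}

\subsection{The linearized operator}

\begin{lem}[Non-vanishing at the origin]\label{origin}
Let $V$ be H\"older and decreasing. If $w\in H^1$ is real and radial, $Tw=Vw$ and $w(0)=0$, then $w=0$.
\end{lem}

\begin{proof}
We have $w\in C^{1,\alpha}$. So its extension $\Phi(r,t)$ is $C^1$ up to the boundary, and $\Phi$ and $\nabla\Phi$ are $O(e^{-t})$. Put
\[
\mathcal H(r)=\int_0^\infty(\Phi_r^2-\Phi_t^2-\Phi^2)\,dt+V(r)w(r)^2 .
\]
The equation for $\Phi$ gives
\[
\partial_r(\Phi_r^2-\Phi_t^2-\Phi^2)=-\tfrac{2(n-1)}r\Phi_r^2-2\partial_t(\Phi_r\Phi_t).
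\]
We integrate this and use $\Phi_t(r,0)=-Vw$ to get, for $0<r_1<r_2$,
\[
\mathcal H(r_2)-\mathcal H(r_1)=-2(n-1)\int_{r_1}^{r_2}\!\!\int_0^\infty\frac{\Phi_r^2}r\,dt\,dr+\int_{r_1}^{r_2}w^2\,dV .
\]
Both terms on the right are nonpositive. Now $\mathcal H(0)\le0$, because $w(0)=0$ and $\Phi_r(0,t)=0$. Also $\mathcal H\to0$ along a sequence $r\to\infty$, because $\Phi$ has finite energy. Thus $\mathcal H\equiv0$ and $\Phi_r\equiv0$, whence $w=0$.
\end{proof}

Let $(a,b)$ be admissible. Let $Q\ge0$ be a nonzero continuous radial function that tends to zero at infinity. We denote by $0<\nu_1(Q)<\nu_2(Q)\le\cdots$ the eigenvalues of
\[
(T-a)w=\nu Qw,\qquad w\in H^1\text{ radial}.
\]
They are the reciprocals of the positive eigenvalues of the compact operator $\K^{1/2}Q\K^{1/2}$, so they depend continuously on $Q\in L^\infty$. Only $\nu_1$ has a positive eigenfunction. If $Q$ is H\"older and decreasing, then \emph{all of them are simple}, by Lemma \ref{origin}.

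Suppose that $u$ is a positive radial solution of
\begin{equation}\label{ab0}
Tu=au+bu^p,
\end{equation}
and let $W=bu^{p-1}$. Then $\nu_1(W)=1$. We say that $u$ has \emph{index one} if $\nu_2(W)\ge p$, that is, if $T-a-pW$ has Morse index one on radial functions.

\begin{prop}[Transversality]\label{trans}
Let $u$ have index one. Let $F\in E$ be positive, and suppose that $\chi:=bu^p/F$ is decreasing, strictly so near $r=0$. Then there is no $v\in E\cap H^1$ with
\[
(T-a-pW)v=F,\qquad v(0)=0 .
\]
\end{prop}

For the proof we write $\nu_j=\nu_j(W)$ and $L_\nu=T-a-\nu W$. For $1<\nu<\nu_2$, the operator $L_\nu^{-1}=(I-\nu\K W)^{-1}\K$ is bounded on radial $L^2$ and on $E$, and is continuous in $\nu$. Normalize the eigenfunctions by $\int Ww_j^2=1$ and $w_j(0)>0$. For $\varphi\in E$ and $j=1,2$,
\begin{equation}\label{pole}
(\nu_j-\nu)L_\nu^{-1}\varphi\to\ip{w_j,\varphi}w_j\quad\text{uniformly, as }\nu\to\nu_j .
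\end{equation}
Indeed, this holds in $L^2$ by the spectral theorem, and $L_\nu$ maps the difference of the two sides to $(\nu_j-\nu)(\varphi-\ip{w_j,\varphi}Ww_j)$, so \eqref{reg} applies.

Let $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)\ge0$ be a radial mollifier supported in $\overline{B_\delta}$, and put $g_{\nu,\delta}=L_\nu^{-1}\eta_\delta$. Since $L_\nu u=(1-\nu)bu^p$,
\begin{equation}\label{neg}
\int g_{\nu,\delta}\,bu^p=-\frac{\ip{\eta_\delta,u}}{\nu-1}<0 .
\end{equation}
We say that a continuous radial function $g$ has property (S) if there is $r_0\in[0,\infty]$ such that $g\ge0$ for $r<r_0$ and $g\le0$ for $r>r_0$. This property passes to continuous distributional limits.

\begin{lem}[One change of sign]\label{osc}
For each $\bar\nu\in(1,\nu_2)$, the function $g_{\bar\nu,\delta}$ has property \textup{(S)} for all small $\delta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{trans} assuming Lemma \ref{osc}]
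Let $L_pv=F$. Suppose first that $p<\nu_2$, and let $g=g_{p,\delta}$. By (S) and \eqref{neg} we have $r_0<\infty$ and
\[
\chi(r_0)\int gF\le\int g\chi F=-\frac{\ip{\eta_\delta,u}}{p-1}.
\]
Here $\int gF=\ip{\eta_\delta,v}$ and $0\le\chi(r_0)\le\chi(0)$. Letting $\delta\to0$ gives $\chi(0)v(0)\le-u(0)/(p-1)$, so $v(0)\neq0$.

Suppose next that $p=\nu_2$. Take $\nu\uparrow\nu_2$, and let $\delta=\delta(\nu)\to0$ fast enough for Lemma \ref{osc} to apply. By \eqref{pole} and symmetry of $L_\nu^{-1}$, we have $(\nu_2-\nu)g_{\nu,\delta}\to w_2(0)w_2$ in distributions. So $w_2$ has property (S). Since $w_2(0)>0$ and $\int w_2\chi F=\int Ww_2u=0$, we have $0<r_0<\infty$. Also $\int w_2F=\ip{L_pw_2,v}=0$. Hence $\int w_2(\chi-\chi(r_0))F=0$. This is impossible, as the integrand is nonnegative and is positive near the origin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
By \eqref{pole} with $j=1$, we can fix $\underline\nu\in(1,\bar\nu)$ such that $(L_{\underline\nu}^{-1}P_1)(0)<0$. Let $\nu\in[\underline\nu,\bar\nu]$. Write $g=g_{\nu,\delta}$ and $V=a+\nu W$, and let $\Phi(r,t)$ be the extension of $g$. It is continuous on the quadrant $[0,\infty)^2$.

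\smallskip
\emph{Step 1: for small $\delta$, uniformly in $\nu$, we have $g>0$ on $\overline{B_\delta}$.}
The function $g_0=G_0*\eta_\delta$ has integral one and is at most $C\delta^{1-n}$. On $\overline{B_\delta}$ it is at least $C^{-1}\delta^{1-n}$. From $g=g_0+L_\nu^{-1}(Vg_0)$ we get $\|g\|_2\le C\delta^{(1-n)/2}$, and then $\|g\|_\infty\le C\delta^{1-n}$ by \eqref{reg} applied to $g-g_0$. Since $g-g_0=G_0*(Vg)$, \eqref{interp} gives $\|g-g_0\|_\infty=o(\delta^{1-n})$. This proves the claim.

\smallskip
\emph{Step 2: if $\Phi(0,t_0)<0$ for some $t_0$, then $g$ has property \textup{(S)}.}
One component of $\{\Phi\ne0\}$ in the closed quadrant contains $[0,\delta]\times\{0\}$. Let $\Omega$ be any other component. Then $\Xi=\Phi1_\Omega$ belongs to $H^1(\R^{n+1}_+)$, and its trace vanishes on the support of $\eta_\delta$. Testing the equation for $\Phi$ with $\Xi$ gives
\[
\iint(|\nabla\Xi|^2+\Xi^2)=\int V\,\Xi(\cdot,0)^2 .
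\]
In particular the trace is nonzero. If there were two such components, this identity would hold on the span of the two functions $\Xi$. Their traces would span a two-dimensional radial space on which $\ip{f,L_\nu f}\le0$, contrary to $\nu<\nu_2$.

It follows that $\{\Phi>0\}$ and $\{\Phi<0\}$ are both path connected. Suppose that $g(r_1)<0<g(r_2)$ with $r_1<r_2$. Join $(0,0)$ to $(r_2,0)$ in the first set, and $(0,t_0)$ to $(r_1,0)$ in the second. The endpoints are interlaced on the boundary of the quadrant, so the two paths meet, which is absurd.

\smallskip
\emph{Step 3: if $g$ has property \textup{(S)}, then $\Phi(0,t)<0$ for large $t$.}
Since $bu^p$ is decreasing, (S) and \eqref{neg} give $(bu^p)(r_0)\int g\le\int g\,bu^p<0$. Thus $\Phi(0,t)/P_t(0)\to\int g<0$ as $t\to\infty$.

\smallskip
Fix a small $\delta$. The set of $\nu\in[\underline\nu,\bar\nu]$ for which (S) holds is closed, and it is open by Steps 2 and 3. It contains $\underline\nu$, because there $\Phi(0,1)=\ip{\eta_\delta,L_{\underline\nu}^{-1}P_1}<0$. So it contains $\bar\nu$.
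\end{proof}

\section{Existence results}\label{sec3}

In \S\ref{s31} and \S\ref{s32} we prove a comparison principle between equations of the form \eqref{ab0}. Parts (1) and (3) of Theorem \ref{thmE} follow in \S\ref{s33} and \S\ref{s34}. In \S\ref{s35} we estimate $\omega_*$ from above, which also gives part (2). Theorem \ref{thmV} is proved in \S\ref{s36}.

\subsection{Lowering a solution of higher index}\label{s31}

\begin{prop}[Descent]\label{descent}
Let $(a,b)$ be admissible, and let $u_0$ be a positive radial solution of \eqref{ab0} that does not have index one. Then \eqref{ab0} has a positive radial solution $u$ with $u(0)<u_0(0)$.
\end{prop}

\begin{proof}
Put $W=bu_0^{p-1}$ and $Q_{s,\psi}=pb\int_0^1(u_0-ts\psi)_+^{p-1}dt$. Let $\mathcal S$ be the set of zeros $(s,\tau,\psi)\in[0,u_0(0)]\times[0,1]\times E$ of
\[
\mathcal F_s(\tau,\psi)=\big(\psi(0)-1,\ \psi-\tau\K(Q_{s,\psi}\psi)\big).
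\]
This is a homotopy of compact perturbations of the identity on $\R\times E$. At a point of $\mathcal S$ we have $\tau>0$, and $u:=u_0-s\psi$ satisfies
\[
(T-a)u=\tau bu_+^p+(1-\tau)bu_0^p,\qquad u(0)=u_0(0)-s .
\]
So $u$ is either zero or positive, and it is decreasing by Lemma \ref{mono}. Consequently
\begin{equation}\label{Q}
Q_{s,\psi}=pb\int_0^1\big((1-t)u_0+tu\big)^{p-1}dt\ge W
\end{equation}
is H\"older and decreasing, and its eigenvalues are simple. Thus $\tau=\nu_j(Q_{s,\psi})$ for exactly one $j$, and $j$ is locally constant on $\mathcal S$. Let $Z$ be the open and closed subset of $\mathcal S$ where $j=2$.

If $u=0$, then $\psi=u_0/s>0$ and $j=1$. Hence $u>0$ and $s<u_0(0)$ on $Z$. The only point of $Z$ with $s=0$ is given by $\tau_0=\nu_2(W)/p<1$ and $\psi_0=w_2/w_2(0)$. It therefore suffices to find a point of $Z$ with $\tau=1$.

We first show that $Z$ is compact. Take a sequence in $Z$. By Lemma \ref{cpt}, we may assume that $s_k$ and $\tau_k$ converge and that $u_k$ converges in $E$. By \eqref{Q}, $Q_{s_k,\psi_k}$ converges uniformly to a decreasing H\"older function $Q$. Since $\K Q$ is compact on $E$, a subsequence of $\tilde\psi_k=\psi_k/\|\psi_k\|_E$ converges to a nonzero solution of $\tilde\psi=\tau\K(Q\tilde\psi)$. Lemma \ref{origin} gives $\tilde\psi(0)\ne0$. So $\psi_k=\tilde\psi_k/\tilde\psi_k(0)$ converges, as required.

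Suppose now that $\tau<1$ on $Z$. Then $Z$ has a bounded neighborhood in $[0,u_0(0)]\times\R\times E$ whose closure contains no other zeros of $\mathcal F$. The Leray--Schauder degree of $\mathcal F_s$ on the $s$-slice of this neighborhood is independent of $s$, by homotopy invariance. It is zero for $s=u_0(0)$.

For $s=0$, an element $(\dot\tau,\dot\psi)$ of the kernel of $D\mathcal F_0(\tau_0,\psi_0)$ satisfies
\[
(T-a-\nu_2(W)W)\dot\psi=\dot\tau\,pW\psi_0,\qquad\dot\psi(0)=0 .
\]
Pairing with $\psi_0$ gives $\dot\tau=0$, and then $\dot\psi=0$ by Lemma \ref{origin}. So the degree at $s=0$ is $\pm1$, a contradiction.
\end{proof}

\subsection{A comparison principle}\label{s32}

\begin{prop}[Comparison]\label{comp}
Let $(a,b)$ be admissible, and suppose that \eqref{ab0} has a positive radial solution $\phi$. Then for every $\omega\in(a(0),1)$, equation \eqref{main} has a positive radial solution $u$ of index one with $u(0)<\phi(0)$.
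\end{prop}

\begin{proof}
For $-\infty<\sigma\le1$ put
\[
a_\sigma=a+\sigma(\omega-a),\qquad b_\sigma=b+\sigma_+^2(1-b).
\]
These pairs are admissible, $a_\sigma\le\omega$, and $(a_1,b_1)=(\omega,1)$. Let $\mathcal M$ be the set of $(\sigma,u)$ such that $u$ is a positive radial solution of $Tu=a_\sigma u+b_\sigma u^p$ with $u(0)\le\phi(0)$. It contains $(0,\phi)$. On $\mathcal M$, Lemma \ref{cpt} gives
\[
\phi(0)^{p-1}\ge u(0)^{p-1}\ge1-a_\sigma(0)\ge1-\omega .
\]
So $\sigma$ is bounded below and $u$ stays away from zero. By the same lemma, $\mathcal M$ is compact in $\R\times E$.

Let $(\sigma,u)$ be any point of $\mathcal M$ at which $u(0)$ is least. By Proposition \ref{descent}, $u$ has index one. We claim that $\sigma=1$. This will finish the proof, since then $(0,\phi)$ is not such a point.

Suppose that $\sigma<1$, and consider the $C^1$ map
\[
(\sigma,u)\mapsto\big(u(0),\ u-(T-a_\sigma)^{-1}(b_\sigma u_+^p)\big)
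\]
from $(-\infty,1)\times E$ to $\R\times E$. Its derivative at our point is a compact perturbation of the identity. An element $(\dot\sigma,v)$ of the kernel satisfies $v(0)=0$ and
\[
(T-a_\sigma-pb_\sigma u^{p-1})v=\dot\sigma F,\qquad F=(\omega-a)u+2\sigma_+(1-b)u^p>0 .
\]
In the quotient
\[
\frac{b_\sigma u^p}F=\frac{b_\sigma}{(\omega-a)u^{1-p}+2\sigma_+(1-b)},
\]
the numerator on the right is decreasing and is positive near $0$, while the denominator is strictly increasing. Proposition \ref{trans} gives $\dot\sigma=0$, and Lemma \ref{origin} gives $v=0$. Hence the map is a local diffeomorphism. The preimage of $(u(0)-\delta,0)$, for small $\delta>0$, lies in $\mathcal M$ and contradicts minimality.
\end{proof}

\subsection{The threshold}\label{s33}

\begin{proof}[Proof of Theorem \ref{thmE}\,(1)]
Let $u$ be a positive solution of \eqref{main}. Then $\omega>0$, since there is no nontrivial solution for $mc^2\le\mu$ \cite[Theorem 1.1]{CHS}. By Lemma \ref{mono}, a translate of $u$ lies in $\mathcal C$. As $(Tu-\omega u)/u^p=1$, we obtain $\omega\ge\omega_*$.

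Next we show that $\omega_*<1$. For $m=\frac12$, $\mu=1$ and large $c$, \cite[Theorem 1.2 and Proposition 5.2]{CHS} gives real solutions $u_c$ of \eqref{phys} that converge uniformly to the positive ground state of $-\Delta u+u=u^p$. The inverse of the operator in \eqref{phys} then has a positive kernel of integral one, so $\|(u_c)_-\|_\infty\le\|(u_c)_-\|_\infty^p$. Hence $u_c$ is positive for large $c$, and $\omega_*<1$ by the previous paragraph.

Finally let $\omega_*<\omega<1$. Choose $\omega_0<\omega_1<\omega$ and $\phi\in\mathcal C$ such that $(V-\omega_0)\phi^{1-p}$ is decreasing, where $V=T\phi/\phi$. Put
\[
a=\min\{V,\omega_1\},\qquad b=(V-\omega_1)_+\phi^{1-p}.
\]
Both functions are decreasing. Since $V\le\omega_0+C\phi^{p-1}$, the function $b$ has compact support, so it is H\"older. After multiplying $\phi$ by a large constant, we have $b\le1$. Now $(a,b)$ is admissible and $T\phi=a\phi+b\phi^p$, so Proposition \ref{comp} applies.
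\end{proof}

\subsection{The borderline case}\label{s34}
We use the following case of a theorem of D\'avila, Dupaigne and Wei \cite[Theorem 1.1]{DDW}. \emph{Assume $p>\frac{n+1}{n-1}$ and \eqref{JL}. Let $v\in C^{1,\alpha}(\R^n)$ be bounded and satisfy $\sqrt{-\Delta}\,v=|v|^{p-1}v$. If
\begin{equation}\label{stable}
p\int|v|^{p-1}\varphi^2\le\|\varphi\|_{\dot H^{1/2}}^2
\end{equation}
for all $\varphi\in C_c^1$ supported outside some fixed ball, then $v=0$.}

\begin{proof}[Proof of Theorem \ref{thmE}\,(3)]
Assume \eqref{JL}. Let $\omega_k\downarrow\omega_*$, and let $u_k$ be the solutions of index one found above. If $u_k(0)$ has a bounded subsequence, then Lemma \ref{cpt} gives a positive solution for $\omega=\omega_*$.

Otherwise $m_k:=u_k(0)^{1-p}\to0$. The functions $v_k(x)=u_k(m_kx)/u_k(0)$ satisfy
\[
T_kv_k=v_k^p,\qquad 0<v_k\le v_k(0)=1,\qquad T_k:=\sqrt{-\Delta+m_k^2}-\omega_km_k .
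\]
For $m>0$, the operator $\sqrt{-\Delta+m^2}-\sqrt{-\Delta}=\int_0^ms(-\Delta+s^2)^{-1/2}ds$ is convolution with a positive kernel of integral $m$. Hence $T-T_k$ is uniformly bounded on $L^\infty$ and on $C^\alpha$, and $v_k$ is bounded in $C^{1,\alpha}$. A subsequence converges locally uniformly to a decreasing $v\in C^{1,\alpha}$ with $\sqrt{-\Delta}\,v=v^p$ and $v(0)=1$.

Write a radial function $\varphi$ as a multiple of $v_k$ plus a function orthogonal to $v_k^p$. Since $u_k$ has index one, we get
\[
\ip{\varphi,(T_k-pv_k^{p-1})\varphi}\ge-(p-1)\frac{(\int v_k^p\varphi)^2}{\int v_k^{p+1}} .
\]
If $\int v_k^{p+1}$ is unbounded, this gives \eqref{stable} for radial Lipschitz $\varphi$ with compact support. It then holds for all $\varphi\in C^1_c$, because replacing $\varphi$ by its quadratic mean over spheres does not increase the Gagliardo seminorm. If $\int v_k^{p+1}$ is bounded, then $v\in L^{p+1}$, and so $v^{p-1}\le C|x|^{-\theta}$ with $\theta>1$. Hardy's inequality $\int|x|^{-1}\varphi^2\le C\|\varphi\|^2_{\dot H^{1/2}}$ then gives \eqref{stable} outside a large ball. In both cases $v=0$, a contradiction.

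It remains to check \eqref{JL} for $n\le11$. With $\Lambda(x)=\Gamma(\frac{x+1}2)/\Gamma(\frac x2)$, it reads $p\Lambda(\beta)\Lambda(n-1-\beta)>\Lambda(\frac{n-1}2)^2$. The function $\Lambda(x)/x=\pi^{-1/2}\int_0^{\pi/2}\sin^xt\,dt$ is log-convex, and $p\beta=\beta+1$. So it suffices to show that
\[
(\beta+1)(n-1-\beta)>\tfrac14(n-1)^2\qquad\text{for }\tfrac{n-2}4\le\beta\le\tfrac{n-1}2 .
\]
By concavity we need only test the endpoints. The right one is clear. The left one amounts to $n^2-12n+8<0$, which holds for $2\le n\le11$.
\end{proof}

\subsection{Trial functions}\label{s35}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thmS} and of Theorem \ref{thmE}\,(2)]
Let $\alpha=\frac{n-1}2$ and $Y(\rho)=\rho^{-\alpha}K_\alpha(\rho)$. This is a multiple of the fundamental solution of $1-\Delta$ in $\R^{n+1}$. Both $Y$ and $-Y'/\rho$ are mixtures of Gaussians, so they are log-convex functions of $\rho^2$. Fix $\ell>0$, and put $\rho_t=\sqrt{|x|^2+t^2}$ and $\rho=\rho_\ell\ge\ell$.

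\smallskip
\emph{The case $n\ge3$.} Take $\phi=Y(\rho)$. Its extension is $Y(\rho_{\ell+t})$, so
\[
V:=\frac{T\phi}\phi=\frac{\ell\gamma}\rho,\qquad\gamma:=-\frac{Y'}Y=\frac{K_{\alpha+1}}{K_\alpha}=\frac{n-1}\rho+k,\qquad k:=\frac{K_{\alpha-1}}{K_\alpha}.
\]
The function $V$ is Lipschitz, and it is decreasing by log-convexity. Thus $\phi\in\mathcal C$. The equation for $Y$ gives $\gamma'=\gamma^2-1-n\gamma/\rho$. Differentiating in $\rho$, we see that $(V-\omega)\phi^{1-p}$ is decreasing precisely when
\begin{equation}\label{test}
(p-1)\omega\ge(p-1)V+\frac{V'}\gamma=\frac\ell\rho\Big(\frac\ep\rho+pk-\frac1\gamma\Big)\qquad\text{for all }\rho\ge\ell .
\end{equation}

Let $n\ge4$. The Bessel recurrence and the log-convexity of $K_\alpha$ in $\alpha$ give
\[
\frac1k=\frac{n-3}\rho+\frac{K_{\alpha-2}}{K_{\alpha-1}}\ge\frac{n-3}\rho+k .
\]
Hence $k\le\frac\rho{n-3}$ and $\frac1\gamma\ge\frac{n-3}{n-1}k$. The right side of \eqref{test} is then at most
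\[
\frac\ep\ell+\frac{(\ep+4)\ell}{(n-1)(n-3)} ,
\]
and the infimum over $\ell$ gives the upper bound in \eqref{explicit}.

For $n=3$ we have $k=K_0/K_1\le C\rho\log(2+1/\rho)$, so
\[
\omega_*\le C\big(\ep/\ell+\ell\log(2+1/\ell)\big).
\]
We take $\ell=\sqrt{\ep/\log(1/\ep)}$ if $\ep>0$ is small, and let $\ell\to0$ if $\ep=0$.

\smallskip
\emph{The case $n=2$.} Here $p=3+\ep$. Let $\ell$ be small with $\ep\le\ell$, and put $\sigma=72/\log(1/\ell)\le\frac12$. Set
\[
Y_t=\frac{e^{-\rho_t}}{\rho_t},\qquad f_t=-\partial_tY_t=\frac{t(1+\rho_t)e^{-\rho_t}}{\rho_t^3}=2\pi P_t ,
\]
and take
\[
\phi=(T-\sigma)^{-1}f_\ell=\int_\ell^\infty e^{\sigma(t-\ell)}f_t\,dt=Y_\ell+\sigma I,\qquad I:=\int_\ell^\infty e^{\sigma(t-\ell)}Y_t\,dt .
\]
By log-convexity, $f_t/f_\ell$ increases with $|x|$ when $t>\ell$. So $T\phi/\phi=\sigma+f_\ell/\phi$ is decreasing. It is Lipschitz, because $\nabla\log f_t$ is bounded uniformly in $t\ge\ell$. Thus $\phi\in\mathcal C$. We claim that
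\[
\frac{T\phi-2\sigma\phi}{\phi^p}=\Big(\frac{f_\ell}\phi-\sigma\Big)\phi^{1-p}
\]
is decreasing. For $\rho\ge\ell^{1/4}$ we have $f_\ell/\phi\le f_\ell/Y_\ell\le2\sqrt\ell\le\sigma$. The first factor is then nonpositive and decreasing, which proves the claim in this region.

For $\rho\le\ell^{1/4}$ it is enough to show that $f_\ell/\phi^p$ is decreasing. As $-\rho\,\partial_\rho\log f_\ell\ge3$, it suffices to prove $-p\rho\,\partial_\rho\phi\le3\phi$. We have $\rho_t^2\ge\rho^2+(t-\ell)^2$, hence $e^{\sigma(t-\ell)}(1+\rho_t)e^{-\rho_t}\le2$ and
\[
-\rho\,\partial_\rho I\le2\int_0^\infty\frac{\rho^2\,ds}{(\rho^2+s^2)^{3/2}}=2 .
\]
Therefore $-\rho\,\partial_\rho\phi\le Y_\ell+2$. For $\rho\le t\le1$ we have $\rho_t\le\sqrt2\,t$ and $Y_t\ge\frac1{6t}$. So $I\ge\frac1{24}\log(1/\ell)$, that is, $\sigma I\ge3$. Since $\ep Y_\ell\le1$ and $p\le4$,
\[
-p\rho\,\partial_\rho\phi\le p(Y_\ell+2)\le3Y_\ell+9\le3\phi .
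\]
This proves the claim, and so $\omega_*\le144/\log(1/\ell)$. We take $\ell=\ep$ if $\ep>0$ is small, and let $\ell\to0$ if $\ep=0$.

\smallskip
In every dimension we have found that $\omega_*=0$ when $\ep=0$. Together with Theorem \ref{thmE}\,(1) and the non-existence for $mc^2\le\mu$, this proves Theorem \ref{thmE}\,(2).
\end{proof}

\subsection{Solutions with a vortex}\label{s36}
The logarithms in Theorem \ref{thmS} reflect the slow decay of the Sobolev optimizer when $n\le3$. To avoid them we impose a symmetry that forces faster decay. Put $q=\frac{2n}{n-1}$. Let $X$ be the space of $u\in\dot H^{1/2}(\R^n;\mathbb C)$ with
\[
u(e^{i\vartheta}z,x')=e^{i\vartheta}u(z,x'),\qquad(z,x')\in\mathbb C\times\R^{n-2},\ \vartheta\in\R .
\]
Write $\|u\|_X^2=\int|\xi||\hat u|^2$ and $S=\sup\{\int|u|^q:u\in X,\ \|u\|_X\le1\}$. The dilations $u\mapsto\lambda^{(n-1)/2}u(\lambda\,\cdot)$ and the translations in $x'$ preserve $X$ and both norms. We first record a quantitative form of the Brezis--Kato argument \cite{BK}.

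\begin{lem}[Boundedness]\label{BK}
For each $C_0$ there is $\eta>0$ with the following property. If
\[
0\le u\le C_0|x|^{1-n}*u^{q-1},\qquad\|u\|_q\le C_0,\qquad\|u1_{\{u>N\}}\|_q\le\eta,
\]
then $\|u\|_\infty\le M(n,C_0,N)$.
\end{lem}

\begin{proof}
Fix $s>n(q-1)$ and put $Q=u^{q-2}1_{\{u>N\}}$, so that $\|Q\|_n\le\eta^{q-2}$. For small $\eta$, the operator $\mathcal Af=C_0|x|^{1-n}*(Qf)$ has norm at most $\frac12$ on $L^q$ and on $L^s$, by the Hardy--Littlewood--Sobolev inequality. We have $u\le\mathcal Au+h$, where $h=C_0|x|^{1-n}*(u^{q-1}1_{\{u\le N\}})$ is bounded in $L^q\cap L^\infty$ in terms of $n,C_0,N$. Thus $u\le\sum_j\mathcal A^jh$ is bounded in $L^s$. Now $u^{q-1}$ is bounded in Lebesgue spaces with exponents on both sides of $n$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{lem}[The limiting problem]\label{bubble}
If $u_k\in X$, $\|u_k\|_X\to1$ and $\int|u_k|^q\to S$, then after dilations and translations in $x'$ a subsequence converges in $X$. Moreover, $S$ has a maximizer $\Psi\in L^2\cap L^\infty$ such that
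\begin{equation}\label{c0}
2c_0:=\int\Big(1-\frac1{2|\xi|}\Big)|\hat\Psi|^2\,d\xi>0 .
\end{equation}
\end{lem}

\begin{proof}
A bounded sequence in $\dot H^{1/2}$ that does not tend to zero in $L^q$ has, after dilations and translations, a subsequence with a nonzero weak limit \cite{G,PP}. In particular, the corresponding balls $B(x_k,r_k)$ carry a fixed amount of $\int|u_k|^q$. The distance from $x_k$ to $\{z=0\}$ is $O(r_k)$, for otherwise rotations would give arbitrarily many disjoint balls of this kind. So translations in $x'$ suffice. Let $u$ be the weak limit and $\tau=\|u\|_X^2\in(0,1]$. The Brezis--Lieb lemma \cite{BL} gives $S\le S(\tau^{q/2}+(1-\tau)^{q/2})$. Hence $\tau=1$, and the convergence is strong.

A maximizer therefore exists, and it solves $\sqrt{-\Delta}\,\Psi=f:=S^{-1}|\Psi|^{q-2}\Psi$. Lemma \ref{BK} applies to $|\Psi|$ and to its Kelvin transform $|x|^{1-n}|\Psi(x/|x|^2)|$. Thus $|\Psi|\le C\ip{x}^{1-n}$ and $|f|\le C\ip{x}^{-n-1}$. By symmetry $\int f=0$, so $|\hat f(\xi)|\le C|\xi|^{3/4}$. It follows that $\int|\hat\Psi|^2$ and $\int|\xi|^{-1}|\hat\Psi|^2$ are finite. A dilation multiplies them by $\lambda^{-1}$ and $\lambda^{-2}$ respectively, so \eqref{c0} holds after a large dilation.
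\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
We shall find $\omega_1>0$ and $C_n$ such that a nontrivial solution exists for $C_n\sqrt\ep<\omega\le\omega_1$. This suffices: after enlarging $C_n$, the condition $C_n\sqrt\ep<1$ implies $\omega_*<\omega_1$ by \S\ref{s35}, and Theorem \ref{thmE} covers $\omega>\omega_1$.

Let $0<\omega\le\frac12$ and $\mathcal P=\sqrt{-\Delta+\omega^2}-\omega^2$. A dilation turns $\mathcal P$ into $\omega(T-\omega)$, so it is enough to solve $\mathcal Pu=\lambda|u|^{p-1}u$ for some $\lambda>0$. The kernel of $\mathcal P^{-1}$ is $\omega^{n-1}G_\omega(\omega x)\le C|x|^{1-n}$. The symbol of $\mathcal P$ is at least $(1-\omega)|\xi|$, and it equals
\[
|\xi|-\omega^2w(\xi),\qquad w(\xi)=1-\frac1{|\xi|+\sqrt{|\xi|^2+\omega^2}}\ge1-\frac1{2|\xi|}.
\]

\emph{Step 1: almost optimal functions do not concentrate.} Let
\[
\mathcal N_\omega=\Big\{u\in X\cap L^2:\ \ip{u,\mathcal Pu}\le1,\ \int|u|^q\ge S(1+c_0\omega^2)^{q/2}\Big\}.
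\]
For $u\in\mathcal N_\omega$ we have $1+c_0\omega^2\le\|u\|_X^2\le(1-\omega)^{-1}$, and hence $\int w|\hat u|^2\ge c_0$. Since $w\le1$ everywhere and $w\le0$ for $|\xi|\le\frac14$,
\begin{equation}\label{pin}
\int_{1/4\le|\xi|\le4/c_0}|\hat u|^2\ge\frac{c_0}2 .
\end{equation}
If $\omega_k\to0$ and $u_k\in\mathcal N_{\omega_k}$, then Lemma \ref{bubble} applies, and \eqref{pin} keeps the dilation parameters away from $0$ and $\infty$. So a subsequence converges in $X$ after translations alone. Arguing by contradiction, we obtain the following. For each $\eta>0$ there are $\omega_1$ and $N$ such that every $u\in\mathcal N_\omega$ with $\omega\le\omega_1$ satisfies, after a translation in $x'$,
\begin{equation}\label{unif}
\|u1_{\{|u|>N\}}\|_q\le\eta,\qquad\int_{B_N}|u|\ge\frac1N .
\end{equation}

\emph{Step 2: a truncated problem.} Let $\omega\le\omega_1$, put $\delta=p+1-q=\frac\ep{n-1}$, and let $M\ge\max\{1,\|\Psi\|_\infty\}$. Define
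\[
J(s)=\int_0^sqt^{q-1}\min\{t,M\}^\delta dt,\qquad
\Theta=\sup\Big\{\int J(|u|):u\in X\cap L^2,\ \ip{u,\mathcal Pu}\le1\Big\}.
\]
The ratio $J(s)/s^q$ is nondecreasing and at most $M^\delta$. By \eqref{c0}, $\ip{\Psi,\mathcal P\Psi}\le1-2c_0\omega^2$. Using $s^\delta\ge1+\delta\log s$, we get
\[
\Theta\ge(1+2c_0\omega^2)^{q/2}\frac q{q+\delta}\int|\Psi|^{q+\delta}\ge S(1+2c_0\omega^2)^{q/2}(1-C\delta).
\]
Hence there is $\delta_M>0$ such that
\begin{equation}\label{gap}
M^\delta\le2\quad\text{and}\quad M^{-\delta}\Theta>S(1+c_0\omega^2)^{q/2}\qquad\text{whenever }\delta\le\delta_M\omega^2 .
\end{equation}
In this case a maximizing sequence eventually lies in $\mathcal N_\omega$. By \eqref{unif}, after translations a subsequence has a weak limit $u\ne0$. With $\tau=\ip{u,\mathcal Pu}$, the Brezis--Lieb lemma for $J$ gives $\Theta\le\Theta(\tau^{q/2}+(1-\tau)^{q/2})$. So $\tau=1$, and $u\in\mathcal N_\omega$ is a maximizer. It satisfies
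\[
\mathcal Pu=\lambda|u|^{q-2}\min\{|u|,M\}^\delta u .
\]
Pairing with $u$ gives $\lambda>0$ and $1\ge\lambda\Theta\ge\lambda S$.

\emph{Step 3: removing the truncation.} We have shown that $|u|\le C_0|x|^{1-n}*|u|^{q-1}$ and $\|u\|_q\le C_0$, where $C_0$ depends only on $n$. Take $\eta$ from Lemma \ref{BK}, and then $\omega_1$ and $N$ from Step 1. None of these depends on $M$, so we may choose $M\ge M(n,C_0,N)$. Then $|u|\le M$, and thus $\mathcal Pu=\lambda|u|^{p-1}u$. The only restriction used, apart from $\omega\le\omega_1$, is the one in \eqref{gap}, and it has the form $\omega\ge C_n\sqrt\ep$.
\end{proof}

\section{Non-existence results}\label{sec4}

We use the Pohozaev identity of \cite{CHS,BPM} in the following form.

\begin{lem}[Pohozaev identity]\label{poh}
Every solution of \eqref{main} satisfies
\[
\theta\omega\|u\|_2^2=(\theta-1)\ip{u,Tu}+\ip{u,T^{-1}u}.
\]
\end{lem}

\begin{proof}
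The function $f=|u|^{p-1}u$ decays rapidly, and $\hat u=\hat f/(\ip\xi-\omega)$. So $-n\hat u-\xi\cdot\nabla\hat u$, the Fourier transform of $x\cdot\nabla u$, belongs to $L^2$. Pair \eqref{main} with $x\cdot\nabla u$, take real parts and integrate by parts. This gives
\[
-\frac n2\int(\ip\xi-\omega)|\hat u|^2+\frac12\int\frac{|\xi|^2}{\ip\xi}|\hat u|^2=-\frac n{p+1}\int|u|^{p+1}.
\]
Pairing with $u$ gives $\int|u|^{p+1}=\int(\ip\xi-\omega)|\hat u|^2$. Hence
\[
\int\big(\ip\xi-\ip\xi^{-1}\big)|\hat u|^2=\theta\int(\ip\xi-\omega)|\hat u|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
We have $(\theta-1)\ip\xi+\ip\xi^{-1}>2\sqrt{\theta-1}$ for almost every $\xi$. So Lemma \ref{poh} gives $\theta\omega>2\sqrt{\theta-1}$ unless $u=0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thmS}]
Theorems \ref{thmN} and \ref{thmE} give $\omega_*\ge2\sqrt{\theta-1}/\theta$, which settles $n\ge4$. Let $n\in\{2,3\}$, let $\ep>0$ be small, and let $u$ be a positive radial solution. It suffices to bound $\omega$ from below, and we may assume that $\omega$ is small. By Lemma \ref{poh},
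\begin{equation}\label{two}
\ip{u,T^{-1}u}\le2\omega\|u\|_2^2,\qquad\ip{u,Tu}\le\frac{C\omega}\ep\|u\|_2^2 .
\end{equation}
Put $\varrho=\omega^{1/5}$, $f_1=u^p1_{B_\varrho}$ and $f_2=u^p-f_1$. For $|x|\ge\varrho$ we have $u^{p-1}\le C/\varrho$ by \eqref{univ}. There we also have $G_0*u(x)\ge C^{-1}\varrho\,u(x)$, by integrating over $B_{|x|}\cap B(x,\varrho)$. Thus $f_2\le C\varrho^{-2}T^{-1}u$, and \eqref{two} gives $\|f_2\|_2^2\le C\omega^{1/5}\|u\|_2^2$.

By \eqref{two} again, the frequencies $|\xi|>C'\omega/\ep$ carry at most half of $\|u\|_2^2$ when $C'$ is large. Since $\hat u=(\hat f_1+\hat f_2)/(\ip\xi-\omega)$, we can absorb the contribution of $f_2$ and obtain
\[
\|u\|_2^2\le C\|f_1\|_1^2\int_{|\xi|\le C'\omega/\ep}\ip\xi^{-2}d\xi .
\]
On the other hand, $u\ge G_0*f_1\ge0$, the kernel of $T^{-1}$ is positive, and $\hat f_1\ge C^{-1}\|f_1\|_1$ for $|\xi|\le1/\varrho$. Therefore
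\[
\ip{u,T^{-1}u}\ge\ip{f_1,T^{-3}f_1}\ge C^{-1}\|f_1\|_1^2\int_{|\xi|\le1/\varrho}\ip\xi^{-3}d\xi .
\]
Inserting both estimates into the first inequality of \eqref{two}, we find
\[
\int_{|\xi|\le\omega^{-1/5}}\ip\xi^{-3}d\xi\le C\omega\int_{|\xi|\le C'\omega/\ep}\ip\xi^{-2}d\xi .
\]
For $n=2$ this gives $1\le C\omega\log(1/\ep)$. For $n=3$ it gives $\ep\log(1/\omega)\le C\omega^2$. In the latter case either $\omega\ge\ep^{1/4}$ or $\log(1/\omega)\ge\frac14\log(1/\ep)$, and both alternatives imply $\ep\log(1/\ep)\le C\omega^2$.
\end{proof}

\section{Concluding remarks}\label{sec5}

The proof of Theorem \ref{thmE} singles out one solution for each value of the parameter above the threshold.

\begin{prop}[The solution with the least maximum]
For $\omega_*<\omega<1$, exactly one positive radial solution $u_\omega$ of \eqref{main} has the least value at the origin. It has index one, and $u_\omega(0)$ is strictly decreasing in $\omega$.
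\end{prop}

\begin{proof}
The least value is attained by Lemma \ref{cpt}. The difference $w$ of two positive radial solutions $u_0,u_1$ solves $Tw=Vw$, where $V=\omega+p\int_0^1((1-t)u_0+tu_1)^{p-1}dt$ is decreasing. So uniqueness follows from Lemma \ref{origin}. The other assertions follow from Propositions \ref{descent} and \ref{comp}.
\end{proof}

Three questions are not settled here. First, when $p>\frac{n+1}{n-1}$ and \eqref{JL} fails, we do not know whether a bounded positive solution exists at $mc^2=\kappa_*\mu$. Our blow-up argument stops there, because the limiting equation has stable solutions \cite{DDW}. Second, for supercritical $p$ we do not know whether the parameters admitting a nontrivial solution of any kind form an interval. Theorems \ref{thmN} and \ref{thmV} locate this set only up to a constant factor in $\omega$, for small $\ep$. Third, we have not addressed the conjecture in \cite{CHS} that the solution constructed there has the least action among all nontrivial bounded solutions.

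\end{document}
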